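\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\bir}{{\mathrm{o}}}
\newcommand{\rto}{\dashrightarrow}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
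\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The unramified part of a sheaf with transfers]
{The unramified part of a sheaf with transfers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Sujatha proved that, over a perfect field, the right adjoint to the
inclusion of birational motives in effective motives is given in degree $0$ by
unramified cohomology. We give a short proof of this theorem. A rescaling of
coordinates takes the place of local uniformisation, and no formula for
residues is needed.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the main theorem of Kahn and Sujatha's paper \cite{KS}. Let
$F$ be a perfect field. The setting is a triple of functors, each left adjoint
to the one below it:
\[\xymatrix@C=5em{
\DM^\eff\ar@<3ex>[r]^{\nu_{\le 0}}\ar@<-3ex>[r]^{R_\nr}
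& \DM^\bir.\ar[l]_{i^\bir}
}\]

Here $\DM^\eff$ is the unbounded category of Voevodsky's effective motivic
complexes, and $\nu_{\le 0}$ is the localisation which inverts dense open
immersions. Both categories carry a homotopy $t$-structure. The hearts are the
category $\HI$ of homotopy invariant Nisnevich sheaves with transfers and the
category $\HI^\bir$ of \emph{birational sheaves}, that is, presheaves with
transfers which send dense open immersions to isomorphisms. For $\sF\in\HI$,
let $R^0_\nr\sF\in\HI^\bir$ be the cohomology sheaf of $R_\nr\sF$ in degree
$0$, and let $\sF_{-1}$ be the contraction of $\sF$.

\begin{Th}[{Kahn--Sujatha \cite[Th.~1 and Th.~6.3.1]{KS}}]\label{T}
Let $\sF\in \HI$, and let $X$ be a smooth connected $F$-variety with function
field $K$. There is a natural isomorphism
\[R^0_\nr\sF(X)\simeq
\Ker\Big(\sF(K)\xrightarrow{(\partial_v)}\prod_v\sF_{-1}(F(v))\Big),\]
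the product being taken over the divisorial valuations of $K/F$.
\end{Th}

Write $\sF_\nr(X)$ for the right hand side. As observed in \cite{KS}, the
theorem becomes formal once one knows that finite correspondences preserve
$\sF_\nr$. The difficulty lies with morphisms which are not dominant, since
$K$ is not known to have a smooth proper model.

Kahn and Sujatha decompose a correspondence into a transfer, a chain of closed
immersions of codimension $1$ and a dominant morphism. They treat the first and
the last by formulas for residues from D\'eglise's theory of generic motives
\cite{deglise}. For each closed immersion they form a valuation of rank $2$ and
apply the local uniformisation theorem of Knaf and Kuhlmann \cite{KK}. I know
of no other proof in this generality. Among related results, Schreieder treats
the restriction of unramified \'etale cohomology classes to the points of a
smooth \emph{proper} variety \cite[Prop.~4.8]{schreieder}, and Shimizu proves an
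analogue of Theorem \ref{T} without transfers under resolution of singularities
\cite[\S 3.2]{shimizu}. For the classical formalism of unramified elements,
see Colliot-Th\'el\`ene \cite[\S 2.1]{ct}.

The proof given here reduces the non-dominant case to the dominant one in a
single step. If $T$ and $X$ are smooth and $T$ is affine, any rational map
$f:T\rto X$ factors as
\[T\xrightarrow{\ s\ }W\overset{g}{\rto}X,\]
where $W$ is smooth, $s$ is \emph{everywhere defined} and $g$ is
\emph{dominant} (Lemma \ref{l.main}). To find $W$, one writes equations for $X$
around the $F(T)$-point $f$ and rescales the coordinates so as to clear
denominators. An unramified element pulls back along $g$ to a section over the
whole of $W$, and then along $s$ to a section over the whole of $T$.

The only theorem on $\HI$ which enters this argument is Voevodsky's exact
sequence \eqref{eq.gersten}, which supplies the maps $\partial_v$ of the
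statement and is equally an input of \cite{KS}. The rest is normalisation and
the Jacobian criterion. We use neither \cite{KK} nor \cite{deglise}, nor the
fact that $\HI^\bir$ is a Serre subcategory of $\HI$, by which \cite{KS} embeds
$R^0_\nr\sF$ into $\sF$.

The rescaling is an old device. It is a simple case of N\'eron's smoothening by
dilatations \cite[Ch.~3]{blr}, and it underlies Eisenstein's theorem on the
denominators of algebraic power series; only its application to Theorem \ref{T}
is claimed as new. Lemma \ref{l.zar} is a form of Zariski's description of
prime divisors \cite[Ch.~VI, \S 14]{zs}. The use of normalisation to handle
transfers is standard, compare \cite[Prop.~4.7]{schreieder}. The generic
factorisation of a correspondence through a transfer and the final appeal to a
universal property follow \cite{KS}. All these steps are proved below.

\subsection*{Notation}
A \emph{variety} is an integral separated $F$-scheme of finite type, and
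$X^{(1)}$ is the set of points of codimension $1$ of $X$. A \emph{model} of a
finitely generated extension $K/F$ is a variety $V$ with an identification
$F(V)=K$. A valuation of $K/F$ is \emph{divisorial} if its ring is $\sO_{V,x}$
for some smooth model $V$ and some $x\in V^{(1)}$. We write $c(Y,X)$ for the
group of finite correspondences from $Y$ to $X$, and $\PST$, $\NST$ for the
categories of presheaves and of Nisnevich sheaves with transfers \cite{mvw}.

Two facts from commutative algebra are used freely. The normalisation of a
variety in a finite extension of its function field is finite over it. As $F$
is perfect, a normal variety is smooth outside a closed subset of codimension
$\ge 2$.

\section{Rational maps and smooth models}

This section contains all the geometry we need; no sheaf appears in it.
Lemma \ref{l.zar} deals with dominant rational maps, and Lemma \ref{l.main}
reduces arbitrary rational maps to dominant ones.

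\subsection{Dominant rational maps}

\begin{lemma}\label{l.zar}
Let $W$ be a smooth variety, $w\in W^{(1)}$, and let $K\subseteq F(W)$ be a
finitely generated extension of $F$. Then $K$ has a smooth model $V$ such that
the induced rational map $W\rto V$ is defined at $w$.
\end{lemma}

\begin{proof}
Let $d=\trdeg(K/F)$. The ring $\sO=K\cap\sO_{W,w}$ is a valuation ring of $K$,
possibly equal to $K$; let $k\subseteq F(w)$ be its residue field. If some
elements of $\sO_{W,w}$ satisfy a nonzero polynomial over $K$, then their
classes in $F(w)$ satisfy one over $k$: divide by a coefficient of minimal
valuation and reduce. Hence $\trdeg(F(w)/k)\le \dim W-d$. Since
$\trdeg(F(w)/F)=\dim W-1$, we get
\[\trdeg(k/F)\ge d-1.\]

Choose a finitely generated $F$-algebra $B\subseteq\sO$ with fraction field $K$
which contains lifts of a transcendence basis of $k/F$. As $\sO$ is integrally
closed, we may replace $B$ by its normalisation. The prime $\fp=\Ker(B\to k)$
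satisfies $\dim B/\fp\ge d-1$, so it has height $\le 1$ and lies in the smooth
locus $V$ of $\Spec B$. The inclusion $B_\fp\subseteq\sO_{W,w}$ shows that
$W\rto V$ is defined at $w$.
\end{proof}

\subsection{Arbitrary rational maps}

\begin{lemma}[Main lemma]\label{l.main}
Let $f:T\rto X$ be a rational map of smooth varieties, where $T$ is affine with
generic point $\eta$. There exist a smooth variety $W$, a morphism $s:T\to W$
and a dominant rational map $g:W\rto X$, defined at $s(\eta)$, such that
$f=g\circ s$.
\end{lemma}

\begin{proof}
Write $T=\Spec A$ and $E=F(T)$, so that $f$ defines a rational point $x$ of the
smooth $E$-scheme $X_E$. Embed an affine neighbourhood of $x$ in
$\A^n_E=\Spec E[t_1,\dots,t_n]$, with $x$ at the origin. By the Jacobian
criterion, its ideal is generated near the origin by polynomials
$P_1,\dots,P_r$ whose linear parts are linearly independent. After a linear
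change of coordinates,
\[P_i=t_i+\sum_{m\ge 2}P_{i,m}\qquad(1\le i\le r)\]
with $P_{i,m}$ homogeneous of degree $m$. Choose $a\in A-\{0\}$ such that all
the $aP_{i,m}$ have coefficients in $A$. Then
\[Q_i:=a^{-1}P_i(at_1,\dots,at_n)=t_i+\sum_{m\ge 2}a^{m-1}P_{i,m}
\ \in A[t_1,\dots,t_n].\]

Let $\Delta=\det(\partial Q_i/\partial t_j)_{1\le i,j\le r}$. The subscheme
\[\{Q_1=\dots=Q_r=0,\ \Delta\ne 0\}\subseteq\A^n_T\]
is smooth over $T$, hence over $F$. It contains the zero section, along which
$\Delta=1$. Let $W$ be its connected component containing this section, and let
$s:T\to W$ be the section. Then $W$ is a smooth variety.

Since $a$ is invertible in $E$, the substitution $t\mapsto at$ gives an
isomorphism of local $E$-algebras $\sO_{X_E,x}\simeq\sO_{W,s(\eta)}$. The
composition
\[\sO_{X,f(\eta)}\to\sO_{X_E,x}\simeq\sO_{W,s(\eta)}\]
is flat and local, hence injective. It therefore comes from a dominant rational
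map $g:W\rto X$ defined at $s(\eta)$. Composing it with the projection onto the
residue field $E$ gives $f^*:\sO_{X,f(\eta)}\to E$, by the definition of $x$.
Thus $g\circ s=f$.
\end{proof}

\begin{ex}
For $X=\A^n$ there are no equations, and we may take $a=1$. Then
$W=T\times\A^n$, $s(z)=(z,0)$ and $g(z,t)=f(z)+t$.
\end{ex}

\section{Unramified cohomology}

We fix $\sF\in\HI$. After describing $\sF_\nr$ without residues, we show that
it is preserved by rational maps (Proposition \ref{p.rat}) and by finite
correspondences (Proposition \ref{p.cor}), and deduce Theorem \ref{T}.

\subsection{Review of residues}\label{s.res}
For a smooth variety $X$ with function field $K$, the group $\sF(K)$ is the
direct limit of the $\sF(U)$ over the nonempty open subsets $U$ of $X$. It
depends only on $K/F$, and is functorial for extensions of function fields. The
contraction of $\sF$ is given by
$\sF_{-1}(X)=\sF(X\times(\A^1-\{0\}))/\sF(X)$.

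\begin{thm}[{Voevodsky \cite[Th.~4.37]{voepre}, see also \cite[Lect.~24]{mvw}}]
For every smooth variety $X$ there is an exact sequence
\begin{equation}\label{eq.gersten}
0\to\sF(X)\to\sF(F(X))\xrightarrow{(\partial_x)}
\bigoplus_{x\in X^{(1)}}\sF_{-1}(F(x)),
\end{equation}
compatible with restriction to open subsets.
\end{thm}

By definition, $\partial_v=\partial_x$ when $v$ is the valuation with ring
$\sO_{X,x}$. Say that $\alpha\in\sF(F(X))$ is \emph{regular at $x$} if it comes
from a section over some open neighbourhood of $x$. From \eqref{eq.gersten} we
get, for every smooth variety $X$:
\begin{itemize}
\item[(I)] the map $\sF(X)\to\sF(F(X))$ is injective; we treat it as an
inclusion;
\item[(P)] an element of $\sF(F(X))$ which is regular at every $x\in X^{(1)}$
belongs to $\sF(X)$.
\end{itemize}

Moreover, the divisorial valuations of $F(X)$ are exactly those given by points
of codimension $1$ on smooth models. Applying \eqref{eq.gersten} to each model,
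we find
\begin{equation}\label{eq.models}
\sF_\nr(X)=\bigcap_V\sF(V)\subseteq\sF(F(X)),
\end{equation}
where $V$ runs through the smooth models of $F(X)$. In particular
$\sF_\nr(X)\subseteq\sF(X)$. Residues will not appear again.

\subsection{Pull-back by rational maps}
Let $f:T\rto X$ be a rational map of smooth varieties. Pulling back
$\alpha\in\sF(X)$ to the domain of definition of $f$ yields an element
$f^*\alpha\in\sF(F(T))$.

\begin{prop}\label{p.rat}
Let $\alpha\in\sF_\nr(X)$. Then $f^*\alpha\in\sF(T)$ in each of the following
cases:\\
a) $f$ is dominant;\\
b) $T$ is affine.
\end{prop}

\begin{proof}
a) Here $f^*\alpha$ is the image of $\alpha$ under $\sF(F(X))\to\sF(F(T))$. Let
$w\in T^{(1)}$. By Lemma \ref{l.zar}, there is a smooth model $V$ of $F(X)$
such that $T\rto V$ is defined at $w$. By \eqref{eq.models} we have
$\alpha\in\sF(V)$, so $f^*\alpha$ is regular at $w$. Now apply (P).

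b) Write $f=g\circ s$ as in Lemma \ref{l.main}, and let $W'\subseteq W$ be the
domain of definition of $g$. By a) and (I), the section $g^*\alpha\in\sF(W')$
is the restriction of some $\beta\in\sF(W)$. The section $s^*\beta\in\sF(T)$
agrees with $f^*\alpha$ on the open set $s^{-1}(W')$, which contains $\eta$.
\end{proof}

\subsection{Finite correspondences}

\begin{prop}\label{p.cor}
Let $X,Y$ be smooth varieties and $Z\in c(Y,X)$. Then
$Z^*\sF_\nr(X)\subseteq\sF_\nr(Y)$.
\end{prop}

\begin{proof}
By linearity, we may take for $Z$ an integral closed subscheme of $Y\times X$
which is finite and surjective over $Y$. Let $\alpha\in\sF_\nr(X)$, let $V$ be
a smooth model of $F(Y)$ and let $y\in V^{(1)}$. By \eqref{eq.models} and (P),
it is enough to show that $Z^*\alpha\in\sF(F(Y))$ is regular at $y$.

Let $p:T\to V$ be the normalisation of $V$ in $F(Z)$. As $p$ is finite, the
image of the non-smooth locus of $T$ is closed of codimension $\ge 2$ in $V$,
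and so misses $y$. Shrinking $V$ around $y$, we may assume that $V$ is affine
and that $T$ is smooth and affine. The projection $Z\to X$ defines a rational
map $f:T\rto X$, and $f^*\alpha\in\sF(T)$ by Proposition \ref{p.rat} b). Let
${}^tp\in c(V,T)$ be the transpose of the graph of $p$, and set
\[\gamma=({}^tp)^*f^*\alpha\in\sF(V).\]

It remains to see that $\gamma=Z^*\alpha$ in $\sF(F(Y))$. Choose a nonempty
open subset $U$, common to $V$ and $Y$, over which $Z$ is normal. Then $f$ is
defined on $T_U=p^{-1}(U)$, and $(p,f)$ is an isomorphism of $T_U$ onto
$Z_U=Z\cap(U\times X)$. Writing $p_U:T_U\to U$ for the restriction of $p$, we
thus have $Z_U=f\circ{}^tp_U$ in $c(U,X)$, whence
\[(Z^*\alpha)_{|U}=({}^tp_U)^*\big((f^*\alpha)_{|T_U}\big)=\gamma_{|U}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{T}}
Extend $\sF_\nr$ additively to disjoint unions of smooth varieties. By
Proposition \ref{p.cor}, it is a sub-presheaf with transfers of $\sF$. It is
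birational, because the subgroup $\sF_\nr(X)$ of $\sF(F(X))$ depends only on
$F(X)$.

Let $u:\sG\to\sF$ be a morphism in $\PST$ with $\sG\in\HI^\bir$, and let $X$ be
a smooth variety. For every smooth model $V$ of $F(X)$ we have
$\sG(X)=\sG(F(X))=\sG(V)$, hence $u(\sG(X))\subseteq\sF(V)$ inside $\sF(F(X))$.
By \eqref{eq.models}, $u$ takes its values in $\sF_\nr$. Thus
\[\Hom(\sG,\sF_\nr)=\Hom(\sG,\sF)\qquad\text{for all }\sG\in\HI^\bir.\]
By adjunction, $R^0_\nr\sF$ represents the same functor on $\HI^\bir$ (Lemma
\ref{l.adj} spells this out). Yoneda's lemma gives an isomorphism
$R^0_\nr\sF\simeq\sF_\nr$ of presheaves with transfers, natural in $\sF$.\qed

\begin{rk}
Once \eqref{eq.models} is taken as a definition, Propositions \ref{p.rat} and
\ref{p.cor} use nothing about $\sF$ beyond (I) and (P). So for \emph{any}
presheaf with transfers having these two properties, homotopy invariant or
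not, $X\mapsto\bigcap_V\sF(V)$ is its largest birational sub-presheaf with
transfers. Proposition \ref{p.rat} uses neither the transfers nor the group
structure.
\end{rk}

\appendix

\section{The adjunction in degree zero}

For completeness we verify the universal property of $R^0_\nr\sF$. This is an
instance of a general fact on $t$-structures \cite[Prop.~1.3.17]{bbd}. We take
from \cite{KS} only the construction of the categories and functors which occur
in the statement of Theorem \ref{T}.

\subsection{Motives as complexes of presheaves}
These categories are defined by successive localisations
\[D(\PST)\to D(\NST)\to\DM^\eff\to\DM^\bir,\]
whose right adjoints are fully faithful. We use the latter to view all of them
as full subcategories of $D(\PST)$; then $i^\bir$ is an inclusion.

Let $L(X)=c(-,X)$. The kernel of $D(\PST)\to\DM^\bir$ is by definition the
localising subcategory generated by the cones of the maps $L(U)\to L(X)$, for
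$U$ dense open in $X$, and $\DM^\bir$ is identified with its right orthogonal.
Since $\Hom(L(X),C[q])=H^q(C)(X)$, the objects of $\DM^\bir$ are the complexes
whose cohomology presheaves are birational. So $\DM^\bir$ is stable under the
usual truncations, and these define its $t$-structure.

A sheaf $\sF\in\HI$ is identified with an injective resolution $I$ of $\sF$ in
$\NST$, viewed as a complex of presheaves. This complex sits in degrees $\ge 0$,
and $H^0(I)=\sF$ because the inclusion $\NST\subset\PST$ is left exact.

\begin{lemma}\label{l.adj}
For $\sG\in\HI^\bir$ and $\sF\in\HI$, there is a natural isomorphism
$\Hom_\PST(\sG,R^0_\nr\sF)\simeq\Hom_\PST(\sG,\sF)$.
\end{lemma}

\begin{proof}
Put $C=R_\nr\sF$, so that $\Hom(B,C)\simeq\Hom(B,I)$ in $D(\PST)$ for all
$B\in\DM^\bir$. For $B=\tau_{<0}C$ the right hand side vanishes. Hence the map
$\tau_{<0}C\to C$ is zero, and $C$ has no cohomology in negative degrees. For
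$B=\sG[0]$ the isomorphism therefore reads
$\Hom(\sG,H^0(C))\simeq\Hom(\sG,H^0(I))$, which is the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bbd} A. Beilinson, J. Bernstein, P. Deligne {\it Faisceaux pervers},
Ast\'erisque {\bf 100}, 1982.
\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud N\'eron models, Ergeb.
Math. Grenzgeb. (3) {\bf 21}, Springer, 1990.
\bibitem{ct} J.-L. Colliot-Th\'el\`ene {\it Birational invariants, purity and
the Gersten conjecture}, Proc. Sympos. Pure Math. {\bf 58} (I), AMS, 1995,
1--64.
\bibitem{deglise} F. D\'eglise {\it Motifs g\'en\'eriques}, Rend. Sem. Mat.
Univ. Padova {\bf 119} (2008), 173--244.
\bibitem{KS} B. Kahn, R. Sujatha {\it Birational motives, II: Triangulated
birational motives}, \url{https://arxiv.org/abs/1506.08385}. Numbering refers
to the version dated April 18, 2016.
\bibitem{KK} H. Knaf, F.-V. Kuhlmann {\it Abhyankar places admit local
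uniformization in any characteristic}, Ann. Sci. \'Ec. Norm. Sup. {\bf 38}
(2005), 833--846.
\bibitem{mvw} C. Mazza, V. Voevodsky, C. Weibel Lecture notes on motivic
cohomology, Clay Math. Monographs {\bf 2}, AMS, 2006.
\bibitem{schreieder} S. Schreieder {\it Unramified cohomology, algebraic cycles
and rationality}, \url{https://arxiv.org/abs/2106.01057}.
\bibitem{shimizu} Y. Shimizu {\it Universal birational invariants and
$\A^1$-homology}, \url{https://arxiv.org/abs/2002.05918}.
\bibitem{voepre} V. Voevodsky {\it Cohomological theory of presheaves with
transfers}, {\it in} Cycles, transfers, and motivic homology theories, Ann. of
Math. Studies {\bf 143}, Princeton University Press, 2000, 87--137.
\bibitem{zs} O. Zariski, P. Samuel Commutative algebra, vol. II, Van Nostrand,
1960.
\end{thebibliography}
\end{document}
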